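\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\Nulls}{\mathsf{Nulls}}
\newcommand{\code}{\mathit{code}}
\newcommand{\set}{\mathit{set}}
\newcommand{\test}{\mathit{test}}
\newcommand{\ins}{\mathit{ins}_{\mathtt{p}}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\p}{\mathtt{p}}
\newcommand{\Goal}{\mathtt{Goal}}
\newcommand{\Nxt}{\mathtt{Nxt}}
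\newcommand{\Pair}{\mathtt{Pair}}
\newcommand{\Num}{\mathtt{Num}}
\newcommand{\Suc}{\mathtt{Suc}}
\newcommand{\Cf}{\mathtt{Cf}}
\newcommand{\Val}{\mathtt{Val}}
\newcommand{\Add}{\mathtt{Add}}
\newcommand{\Sub}{\mathtt{Sub}}
\newcommand{\Win}{\mathtt{Win}}
\newcommand{\All}{\mathtt{All}}
\newcommand{\Acc}{\mathtt{Acc}}

\title{Capturing Homomorphism-Closed Decidable Queries\\ with a Numbering Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existential rules with a universally terminating standard chase express exactly
the decidable queries that are closed under homomorphisms. This theorem is due
to Bourgaux, Carral, Kr\"otzsch, Rudolph, and Thomazo, whose proof passes
through disjunctive rules, guessed orders and database completions, and two rule
set transformations. We give a short and direct proof. It evaluates a simple
game over two finite approximations of the natural numbers, one of which decides
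whether to accept and the other whether to continue. Termination is shown for
every fair strategy and every database, including databases that contain
auxiliary predicates.
\end{abstract}

\section{Introduction}

A set of \emph{existential rules} defines a Boolean query: a database is
accepted if, together with the rules, it entails a designated fact. Such queries
are closed under homomorphisms, and they are decidable whenever the \emph{chase}
\citep{BV84} is sure to terminate. How much can be expressed under this
guarantee depends on the chase variant. The terminating Skolem chase stays
within polynomial time \citep{Mar09}, whereas the terminating standard chase
reaches non-elementary complexities \citep{KMR19}. The exact answer for the
latter was found by \citet{BCKRT21}:

\begin{theorem}\label{thm:main}
A query is expressed by a chase-terminating set of existential rules if and only
if it is decidable and closed under homomorphisms.
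\end{theorem}

Their proof, like the earlier one of \citet{RT15} for recursively enumerable
queries, writes databases onto the tape of a Turing machine. Disjunctive rules
guess a linear order and a completion of the input. Further rules extract
successor relations, compute binary names for the nulls, assemble a tape, and
run the machine. One transformation then enforces termination, and a second one
eliminates disjunction. Altogether this takes more than sixty rule schemata. We
know of no other proof, which leads us to ask:

\smallskip
\noindent\emph{Can the theorem be proved without ordering, completing, and
serialising the database?}
\smallskip

\noindent We show that it can, with nineteen rule schemata of which three have
existential quantifiers. We rely only on the correctness of the chase and the
universality of register machines.

There are two ideas. First, membership in the query is described by a game in
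which one player asks for the numbers of nulls and the other supplies them.
Whoever wins needs only a bounded initial segment of $\mathbb{N}$ to do so
(Section~\ref{sec:game}). Second, we evaluate this game over two growing chains
of nulls that stand in for $\mathbb{N}$. One chain simply ends, so it may miss a
win but never invents one. The other ends in a loop, so it may invent a win but
never misses one. A win on the first chain accepts the input, and a win on the
second makes both chains longer (Section~\ref{sec:chains}).

Universal termination also concerns databases that already contain facts over
the auxiliary predicates of the rules. The termination lemmas of
\citet{BCKRT21} are stated for databases over the input schema. Our argument
covers all databases (Section~\ref{sec:termination}).

Several of our tools are borrowed. The rules for building finite sets and the
``emergency brake'' are due to \citet{KMR19}; see also \citet{CDKL19} for the
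former. Both are used by \citet{BCKRT21}, who also propagate acceptance
backwards through a tree of sets, as we do. Letting each null of a chain regard
itself as zero, and run a private computation along the older nulls to decide
whether the chain grows, is a technique from the undecidability proof of
\citet{GM14}, recently reused by \citet{LM26}. Our contribution is the game, its
evaluation over a pair of chains, and the resulting proof.

\section{Preliminaries}\label{sec:prelims}

We work in the setting of \citet{BCKRT21}, without disjunction.

\paragraph{Rules and Databases}
An \emph{(existential) rule} is a formula
$\forall\vec x.(\beta\to\exists\vec y.\eta)$, where the \emph{body} $\beta$ is a
possibly empty conjunction of atoms whose variables are $\vec x$, and the
\emph{head} $\eta$ is a non-empty conjunction of atoms with variables among
$\vec x$ and $\vec y$. There are no constants and no equality. Universal
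quantifiers are left implicit, and rule sets are finite.

A \emph{fact} is an atom whose arguments come from a countably infinite set of
\emph{nulls}. An \emph{interpretation} is a set $\I$ of facts, $\Nulls(\I)$ is
the set of its nulls, and a finite interpretation is called a \emph{database}. A
\emph{homomorphism} $h:\I\to\J$ is a map on nulls with $h(\I)\subseteq\J$. A
rule is \emph{applicable} to $\I$ under a substitution $\sigma$ of nulls for
$\vec x$ if $\sigma(\beta)\subseteq\I$ and no extension of $\sigma$ to $\vec y$
maps $\eta$ into $\I$. We say that $\I$ \emph{satisfies} a rule set $\Sigma$ if
no rule of $\Sigma$ is applicable to it.

\paragraph{Queries}
Fix a nullary predicate $\Goal$. We write $\Sigma,\D\models\Goal$ if $\Goal$
belongs to every interpretation that satisfies $\Sigma$ and admits a
homomorphism from $\D$. Let $\Sch$ be a finite set of predicates other than
$\Goal$, of any arities $\geq 0$. A \emph{query} over $\Sch$ is an
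isomorphism-closed set $\Q$ of databases over $\Sch$. It is \emph{closed under
homomorphisms} if $\D'\in\Q$ whenever some $\D\in\Q$ has a homomorphism to
$\D'$. It is \emph{decidable} if a Turing machine decides $\D\in\Q$ from a list
of the facts of $\D$, with nulls written as bit strings. A rule set $\Sigma$
\emph{expresses} $\Q$ if the databases $\D$ over $\Sch$ with
$\Sigma,\D\models\Goal$ are exactly those in $\Q$.

\paragraph{The Chase}
A \emph{(standard) chase} for $\Sigma$ and a database $\E$ is a finite or
infinite sequence of databases $\E=\E_0\subsetneq\E_1\subsetneq\cdots$, its
\emph{stages}, with two properties. First,
$\E_{i+1}=\E_i\cup\sigma'(\eta)$ for a rule of $\Sigma$ with head $\eta$ that is
applicable to $\E_i$ under some $\sigma$, where $\sigma'$ extends $\sigma$ by
distinct fresh nulls. Second, the \emph{result} $\bigcup_i\E_i$ satisfies
$\Sigma$; this is \emph{fairness}. We call $\Sigma$ \emph{chase-terminating} if
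every chase for $\Sigma$ and any database, over any predicates, is finite.

\begin{fact}[\citealp{FKMP05,DNR08}]\label{fact:chase}
If $\I$ is the result of any chase for $\Sigma$ and $\D$, then
$\Sigma,\D\models\Goal$ iff $\Goal\in\I$.
\end{fact}

\paragraph{Register Machines}
A register machine has finitely many registers holding natural numbers, and
finitely many states, including a starting state $q_S$ and a halting state
$q_H$. Each state other than $q_H$ carries one instruction. The instruction
$\mathit{inc}(k,q')$ increments register $k$ and moves to $q'$. The instruction
$\mathit{dec}(k,q',q'')$ decrements register $k$ and moves to $q'$ if this
register is positive, and moves to $q''$ otherwise.

\begin{fact}[\citealp{Min67}]\label{fact:machines}
For every computable function $g:\mathbb{N}^e\to\mathbb{N}$ there is a register
machine that, started with $\vec n$ in its first $e$ registers and $0$ in all
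others, halts with $g(\vec n)$ in its first register.
\end{fact}

\section{On Expressing Queries with a Successor Relation}\label{sec:game}

From now on, $\Q$ is a decidable query over $\Sch$ that is closed under
homomorphisms. We define rule sets $\R_1\subseteq\R_2\subseteq\R_3\subseteq\R_4$
(Figures~\ref{fig:numbers}--\ref{fig:chains}), the last of which will be the one
required for Theorem~\ref{thm:main}. All auxiliary predicates are chosen outside
$\Sch$, and no head uses a predicate of $\Sch$.

This section treats $\R_3$, which reads a binary predicate $\Nxt$ as a successor
relation. Its other auxiliary predicates have an additional argument $z$,
written as a superscript and called the \emph{context}. The context is the null
that plays the role of zero. We abbreviate the atom $\Win^z(z,z,z)$ by
$\Acc(z)$. For now, all we need to know about $\R_4\setminus\R_3$ is that its
heads contain no predicate with a context.

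\begin{definition}\label{def:shape}
View each fact $\Nxt(s,t)$ of an interpretation $\J$ as an \emph{edge} from $s$
to $t$. This edge is \emph{visible} from a null $z$ if $s$ is reachable from $z$
by zero or more edges.
\begin{itemize}
\item $z$ is \emph{$m$-long} in $\J$ if there are nulls $z=z_0,z_1,\dots,z_m$,
not necessarily distinct, with $\Nxt(z_i,z_{i+1})\in\J$ for all $i<m$.
\item $z$ is \emph{$m$-straight} in $\J$ if there are pairwise distinct nulls
$z=z_0,z_1,\dots,z_m$ such that every edge that is visible from $z$ and has an
endpoint in $\{z_0,\dots,z_{m-1}\}$ is of the form $\Nxt(z_i,z_{i+1})$ with
$i<m$.
\end{itemize}
\end{definition}

Thus a long null has all the edges needed for counting to $m$, and a straight
null sees no wrong edge at the numbers below $m$. Straightness does not require
any edge to exist, nor the $z_i$ to occur in $\J$. The aim of this section is
the following result:

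\begin{theorem}\label{thm:game}
For every database $\D$ over $\Sch$ there is a number $m\geq 1$ with the
following property. Let $\E$ be any database whose facts over $\Sch$ are those
of $\D$, and consider a chase for $\R_4$ and $\E$ with result $\I$.
\begin{enumerate}
\item If $z$ is $m$-long in $\I$ and $\D\in\Q$, then $\Acc(z)\in\I$.
\item If $z\notin\Nulls(\E)$ is $m$-straight in a stage $\J$ and $\D\notin\Q$,
then $\Acc(z)\notin\J$.
\end{enumerate}
\end{theorem}

The rules follow a game between Prover and Refuter. A position consists of a set
$f\subseteq\Nulls(\D)\times\mathbb{N}$, the count $n$ of numbers in use, and a
database $\C$ whose nulls are numbers. Play starts from
$(\emptyset,0,\emptyset)$, and Prover has two kinds of move.
\begin{itemize}
\item She may \emph{ask} about a null $a$ of $\D$. Refuter then picks a number
$i\leq n$, the pair $(a,i)$ is added to $f$, and $n$ is incremented if $i=n$.
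\item She may \emph{record} a fact $\p(\vec a)\in\D$, by adding
$\p(\vec\imath)$ to $\C$, provided that $(a_\ell,i_\ell)\in f$ for all $\ell$.
\end{itemize}
Prover wins when $\C\in\Q$. If $\D\in\Q$, she asks about each null once and
records all facts, which yields a homomorphic image of $\D$. If $\D\notin\Q$,
Refuter gives each new null a new number and otherwise repeats himself, so that
$\C$ always embeds into $\D$. Both strategies only assign numbers below
$|\Nulls(\D)|$.

We now turn this into a proof. The set $\R_1$ provides the arithmetic, $\R_2$
builds the sets $f$, and $\R_3$ derives the positions won by Prover.

\paragraph{Choosing the Bound}
Call a database over $\Sch$ \emph{numeric} if its nulls are natural numbers. Fix
an effective injective coding of numeric databases by natural numbers with
$\code(\emptyset)=0$. Define a function $\test$, and a function $\ins$ for each
$\p\in\Sch$, by
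\[
\test(\code(\C))=\begin{cases}0&\text{if }\C\in\Q,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
\ins(\code(\C),\vec\imath)=\code(\C\cup\{\p(\vec\imath)\}),
\]
with value $1$ if the first argument is not a code. These functions are
computable. Using Fact~\ref{fact:machines}, we fix register machines for them,
with disjoint sets of states.

Given $\D$, let $N=|\Nulls(\D)|$, and call a numeric database \emph{small} if
its nulls are below $N$. The \emph{relevant inputs} are $\code(\C)$ for $\test$
and $(\code(\C),\vec\imath)$ for $\ins$, where $\C$ is small and all entries of
$\vec\imath$ are below $N$. There are finitely many of them, and the machines
halt on each. We choose $m$ greater than $N$ and greater than every register
value in these runs. In particular, small databases have codes below $m$.

For the rest of the section, fix $\E$, the chase, and a null $z$ as in
Theorem~\ref{thm:game}. In the \emph{long case}, $z$ is $m$-long in $\I$. In the
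\emph{straight case}, $z\notin\Nulls(\E)$ is $m$-straight in $\J$. Note that in
the straight case $\E$ has no facts with context $z$, so all such facts are
derived by $\R_3$. In either case we write $\num{i}$ for the null $z_i$ of
Definition~\ref{def:shape}, and $\num{\C}$ for $z_{\code(\C)}$ if $\C$ is small.
Thus $z=\num{0}=\num{\emptyset}$. In the text we omit the superscript $z$.

\begin{figure}[tb]
\begin{align}
\Nxt(z,i)&\to\Num^z(z)\label{r:zero}\\
\Num^z(i)\wedge\Nxt(i,j)&\to\Num^z(j)\wedge\Suc^z(i,j)\label{r:suc}\\
\textstyle\bigwedge_{x\in\vec x}\Num^z(x)&\to\Cf^z_{q_S}(\vec x;\vec x,z,\dots,z)\label{r:start}\\
\Cf^z_q(\vec x;\vec r)\wedge\Suc^z(r_k,s)&\to\Cf^z_{q'}(\vec x;\vec r[k\mapsto s])\label{r:inc}\\
\Cf^z_q(\vec x;\vec r)\wedge\Suc^z(s,r_k)&\to\Cf^z_{q'}(\vec x;\vec r[k\mapsto s])\label{r:dec}\\
\Cf^z_q(\vec x;\vec r[k\mapsto z])&\to\Cf^z_{q''}(\vec x;\vec r[k\mapsto z])\label{r:iszero}\\
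\Cf^z_{q_H}(\vec x;\vec r)&\to\Val^z_g(\vec x,r_1)\label{r:halt}
\end{align}
\caption{The rule set $\R_1$. Rules \eqref{r:start}--\eqref{r:halt} are included
for the machine of each $g\in\{\test\}\cup\{\ins\mid\p\in\Sch\}$, with one
variable in $\vec x$ per input and one in $\vec r$ per register. A state $q$
contributes \eqref{r:inc} if it carries $\mathit{inc}(k,q')$, and \eqref{r:dec}
and \eqref{r:iszero} if it carries $\mathit{dec}(k,q',q'')$. The list
$\vec r[k\mapsto s]$ is $\vec r$ with $s$ in position $k$.}
\label{fig:numbers}
\end{figure}

\paragraph{$\R_1$: Arithmetic}
Figure~\ref{fig:numbers} is the usual encoding of register machines by Horn
rules. An atom $\Cf_q(\vec x;\vec r)$ says that the run on input $\vec x$
reaches state $q$ with register contents $\vec r$.

\begin{lemma}\label{lem:numbers}
Let $i<m$, and let $\vec n$ be a relevant input for $g$.
\begin{enumerate}
\item In the long case, $\I$ contains $\Num(\num{i})$,
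$\Suc(\num{i},\num{i+1})$, and $\Val_g(\num{\vec n},\num{g(\vec n)})$.
\item In the straight case, $\Suc(\num{i},t)\in\J$ implies $t=\num{i+1}$;
$\Suc(t,\num{i})\in\J$ implies $i>0$ and $t=\num{i-1}$; and
$\Val_g(\num{\vec n},t)\in\J$ implies $t=\num{g(\vec n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that all register values in the run on $\vec n$ are below $m$.

(1) Rules \eqref{r:zero} and \eqref{r:suc} give the $\Num$ and $\Suc$ facts. By
induction along the run, rules \eqref{r:start}--\eqref{r:iszero} give
$\Cf_q(\num{\vec n};\num{\vec r})$ for each of its configurations $(q,\vec r)$.
Rule \eqref{r:halt} gives the value.

(2) By \eqref{r:zero} and \eqref{r:suc}, $\Suc(s,t)\in\J$ holds only if
$\Nxt(s,t)$ is an edge of $\J$ that is visible from $z$. So the claims on $\Suc$
follow from straightness. Moreover, $\num{i}=z$ only for $i=0$. Hence rules
\eqref{r:inc}--\eqref{r:iszero}, applied to a fact that encodes a configuration
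of the run, can only produce the next configuration. By induction along the
chase, every fact $\Cf_q(\num{\vec n};\vec t\,)\in\J$ of this machine encodes a
configuration of the run. Therefore \eqref{r:halt} produces no other value.
\end{proof}

\begin{figure}[tb]
\begin{align}
\Num^z(z)&\to\Sub^z(z,z)\label{r:empty}\\
\Sub^z(z,w)\wedge\p(\vec x)\wedge\Num^z(i)&\to\exists w'.\Add^z(w,x_\ell,i,w')\wedge\Sub^z(w',w')\label{r:add}\\
\Add^z(w_0,x,i,w_1)\wedge\Sub^z(w_1,w)&\to\Sub^z(w_0,w)\wedge\Add^z(w,x,i,w)\label{r:inherit}
\end{align}
\caption{The rules that $\R_2$ adds to $\R_1$. Rule \eqref{r:add} is included
for each $\p\in\Sch$ and each argument position $\ell$ of $\p$.}
\label{fig:sets}
\end{figure}

\paragraph{$\R_2$: Finite Sets}
Figure~\ref{fig:sets} adapts the set construction of \citet{KMR19}. The context
doubles as the empty set, $\Sub$ stands for inclusion, and $\Add(w,a,i,w')$
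stands for $w'=w\cup\{(a,i)\}$. So $\Add(w,a,i,w)$ expresses membership.

In the long case, we say that $w$ \emph{stores} the set
$\{(a_1,i_1),\dots,(a_k,i_k)\}$ if $\I$ contains $\Sub(w,w)$ and facts
$\Add(w_{j-1},a_j,\num{i_j},w_j)$ for $1\leq j\leq k$, where $w_0=z$ and
$w_k=w$. By \eqref{r:zero} and \eqref{r:empty}, $z$ stores $\emptyset$.

\begin{lemma}\label{lem:sets}\leavevmode
\begin{enumerate}
\item In the long case, let $w$ store $f$. Then $\I$ contains $\Sub(z,w)$, and
$\Add(w,a,\num{i},w)$ for all $(a,i)\in f$. For all $a\in\Nulls(\D)$ and $i<N$,
some $w'$ with $\Add(w,a,\num{i},w')\in\I$ stores $f\cup\{(a,i)\}$.
\item In the straight case, one can assign a set $\set(w)$ to each null $w$ such
that $\set(z)=\emptyset$, and such that $\Add(w,a,t,w')\in\J$ implies
$a\in\Nulls(\D)$ and $\set(w')=\set(w)\cup\{(a,t)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start from $\Sub(w_k,w)$. For $j=k,\dots,1$, rule \eqref{r:inherit} gives
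$\Sub(w_{j-1},w)$ and $\Add(w,a_j,\num{i_j},w)$. Hence $\Sub(z,w)\in\I$, and
rule \eqref{r:add} provides $w'$.

(2) If \eqref{r:add} creates $w'$ in context $z$ with the fact $\Add(w,a,t,w')$,
put $\set(w')=\set(w)\cup\{(a,t)\}$. Assign $\emptyset$ to all other nulls,
among them $z$. We prove the claim by induction along the chase, together with
the claim that $\Sub(w,w')$ implies $\set(w)\subseteq\set(w')$. Rules
\eqref{r:empty} and \eqref{r:add} preserve both by definition. For
\eqref{r:inherit}, the body gives $x\in\Nulls(\D)$ and
$\set(w_0)\cup\{(x,i)\}=\set(w_1)\subseteq\set(w)$, which justifies both head
atoms.
\end{proof}

\begin{figure}[tb]
\begin{align}
\Sub^z(z,w)\wedge\Num^z(n)\wedge\Val^z_{\test}(c,z)&\to\Win^z(w,n,c)\label{r:won}\\
\textstyle\p(\vec x)\wedge\bigwedge_\ell\Add^z(w,x_\ell,i_\ell,w)\wedge{}\qquad\qquad&\notag\\
\Val^z_{\ins}(c,\vec\imath,d)\wedge\Win^z(w,n,d)&\to\Win^z(w,n,c)\label{r:record}\\
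\Add^z(w,x,n,w')\wedge\Suc^z(n,n')\wedge\Win^z(w',n',c)&\to\All^z(w,n,c,x,n)\label{r:new}\\
\All^z(w,n,c,x,j)\wedge\Suc^z(i,j)\wedge{}\qquad\qquad&\notag\\
\Add^z(w,x,i,w')\wedge\Win^z(w',n,c)&\to\All^z(w,n,c,x,i)\label{r:old}\\
\All^z(w,n,c,x,z)&\to\Win^z(w,n,c)\label{r:ask}
\end{align}
\caption{The rules that $\R_3$ adds to $\R_2$. Rule \eqref{r:record} is included
for each $\p\in\Sch$, with $\ell$ ranging over the argument positions of $\p$.}
\label{fig:game}
\end{figure}

\paragraph{$\R_3$: Winning Positions}
In Figure~\ref{fig:game}, $\Win(w,n,c)$ says that Prover wins from the position
with set $w$, count $n$, and database code $c$. The atom $\All(w,n,c,x,i)$ says
that, if she asks about $x$ in this position, she wins after each of the answers
$i,\dots,n$. The next two lemmas follow the two strategies described above, and
together they prove Theorem~\ref{thm:game}.

\begin{lemma}\label{lem:prover}
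In the long case, $\D\in\Q$ implies $\Acc(z)\in\I$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_N$ be the nulls of $\D$. Using part (1) of
Lemmas~\ref{lem:numbers} and~\ref{lem:sets}, we show the following for
$k=N,\dots,0$:
\begin{quote}
If $n\leq k$ and $w$ stores a function
$f:\{a_1,\dots,a_k\}\to\{0,\dots,n-1\}$, then $\Win(w,\num{n},z)\in\I$.
\end{quote}
The lemma is the case $k=n=0$ and $w=z$.

Let $k=N$. The database $f(\D)$ is small, and it is in $\Q$ by closure under
homomorphisms. So \eqref{r:won} gives $\Win(w,\num{n},\num{f(\D)})$. Whenever
$\C\subseteq f(\D)$ and $\C'=\C\cup\{\p(f(\vec a))\}$ with $\p(\vec a)\in\D$,
rule \eqref{r:record} leads from $\Win(w,\num{n},\num{\C'})$ to
$\Win(w,\num{n},\num{\C})$. Removing the facts of $f(\D)$ one at a time, we
reach $\Win(w,\num{n},\num{\emptyset})$, as required.

Let $k<N$. For each $i\leq n$, some $w_i$ with
$\Add(w,a_{k+1},\num{i},w_i)\in\I$ stores $f\cup\{(a_{k+1},i)\}$. By induction,
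$\I$ contains $\Win(w_n,\num{n+1},z)$, and $\Win(w_i,\num{n},z)$ for all $i<n$.
Rules \eqref{r:new} and \eqref{r:old} give
$\All(w,\num{n},z,a_{k+1},\num{i})$ for $i=n,\dots,0$, and \eqref{r:ask} gives
$\Win(w,\num{n},z)$.
\end{proof}

\begin{lemma}\label{lem:refuter}
In the straight case, $\D\notin\Q$ implies $\Acc(z)\notin\J$.
\end{lemma}
\begin{proof}
Call a fact \emph{safe} if it has the form $\Win(w,\num{n},\num{\C})$ where, for
some $A\subseteq\Nulls(\D)$ and some bijection $f:A\to\{0,\dots,n-1\}$,
\[
\set(w)=\{(a,\num{f(a)})\mid a\in A\}
\quad\text{and}\quad
\C\subseteq\{\p(f(\vec a))\mid\p(\vec a)\in\D,\ \vec a\subseteq A\}.
\]
In this situation $n\leq N<m$, and $\C$ is small. As $\Acc(z)$ is safe, it
suffices to show that $\J$ has no safe fact. Suppose otherwise, and let
$\Win(w,\num{n},\num{\C})$ be the first one derived, with $A$ and $f$ as above.
We consider the rule that derived it, using part (2) of
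Lemmas~\ref{lem:numbers} and~\ref{lem:sets}.

\emph{Rule \eqref{r:won}.} Then $\Val_{\test}(\num{\C},\num{0})\in\J$, so
$\C\in\Q$. But $f^{-1}$ maps $\C$ homomorphically to $\D$, which contradicts
$\D\notin\Q$.

\emph{Rule \eqref{r:record}.} Let $\p(\vec a)\in\D$ be the fact matched by
$\p(\vec x)$. The $\Add$ atoms force $a_\ell\in A$ and force $i_\ell$ to be
matched to $\num{f(a_\ell)}$. Hence $d$ is matched to $\num{\C'}$ for
$\C'=\C\cup\{\p(f(\vec a))\}$. So the body contains an earlier safe fact, a
contradiction.

\emph{Rule \eqref{r:ask}.} The body fact $\All(w,\num{n},\num{\C},a,\num{0})$
was obtained by one application of \eqref{r:new} followed by zero or more
applications of \eqref{r:old}. The last argument starts at $\num{n}$ and moves
to a $\Suc$-predecessor each time, so it takes exactly the values
$\num{n},\dots,\num{0}$. Hence there are facts $\Add(w,a,\num{i},w_i)$ for all
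$i\leq n$, along with earlier facts $\Win(w_n,\num{n+1},\num{\C})$ and
$\Win(w_i,\num{n},\num{\C})$ for $i<n$. If $a\in A$, then
$\set(w_{f(a)})=\set(w)$, and $\Win(w_{f(a)},\num{n},\num{\C})$ is safe. If
$a\notin A$, then $\Win(w_n,\num{n+1},\num{\C})$ is safe, by the bijection
$f\cup\{(a,n)\}$. Either way we have a contradiction.
\end{proof}

\section{Supplying the Successor Relation}\label{sec:chains}

The rules cannot know $m$ in advance, so they try longer and longer chains
(Figure~\ref{fig:chains}). In a fact $\Pair(u,v,b)$, the nulls $u$ and $v$ are
the newest elements of two chains
\[
u_k\to\cdots\to u_1\to u_0\circlearrowleft
\qquad\text{and}\qquad
v_k\to\cdots\to v_1\to v_0 .
\]
Because of the loop, each $u_k$ is $m$-long for all $m$. Because the second
chain ends, each $v_k$ is $m$-straight for all $m$. The null $b$ is an emergency
brake: once an edge enters $b$, rule \eqref{r:brake} turns $b$ into a witness
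for the head of \eqref{r:grow}, and the chains stop growing.

\begin{figure}[tb]
\begin{align}
&\to\exists u,v,b.\Pair(u,v,b)\wedge\Nxt(u,u)\label{r:init}\\
\Pair(u,v,b)\wedge\Acc(u)&\to\exists u',v'.\Pair(u',v',b)\wedge\Nxt(u',u)\wedge\Nxt(v',v)\wedge{}\notag\\
&\hphantom{{}\to\exists u',v'.}\Nxt(b,u')\wedge\Nxt(b,v')\label{r:grow}\\
\Pair(u,v,b)\wedge\Acc(v)&\to\Goal\wedge\Nxt(b,b)\label{r:goal}\\
\Pair(u,v,b)\wedge\Nxt(x,b)&\to\Pair(b,b,b)\wedge\Nxt(b,b)\label{r:brake}
\end{align}
\caption{The rules that $\R_4$ adds to $\R_3$. Recall that $\Acc(z)$ stands for
$\Win^z(z,z,z)$.}
\label{fig:chains}
\end{figure}

\begin{theorem}\label{thm:express}
$\R_4$ expresses $\Q$.
\end{theorem}
\begin{proof}
Let $\D$ be a database over $\Sch$, take $m$ from Theorem~\ref{thm:game}, and
consider a chase for $\R_4$ and $\D$ with result $\I$. By Fact~\ref{fact:chase},
we have to show that $\D\in\Q$ iff $\Goal\in\I$.

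Let $\D\in\Q$. By \eqref{r:init}, $\I$ contains facts $\Pair(u_0,v_0,b)$ and
$\Nxt(u_0,u_0)$. Suppose that $\Pair(u_k,v_k,b)\in\I$ and that $u_0$ is
reachable from $u_k$. Then $u_k$ is $m$-long, so $\Acc(u_k)\in\I$ by
Theorem~\ref{thm:game}(1). By \eqref{r:grow}, $\I$ contains facts
$\Pair(u_{k+1},v_{k+1},b)$, $\Nxt(u_{k+1},u_k)$, and $\Nxt(v_{k+1},v_k)$. Such
facts therefore exist for all $k$. In particular, $v_m$ is $m$-long. Hence
$\Acc(v_m)\in\I$, and \eqref{r:goal} gives $\Goal\in\I$.

Conversely, let $\Goal\in\I$, and let $\J$ be the stage just before the first
application of \eqref{r:goal} or \eqref{r:brake}. The $\Pair$ facts and edges of
$\J$ come from one application of \eqref{r:init} and from applications of
\eqref{r:grow}, at most one for each $\Pair$ fact. So they form the two chains
displayed above, on distinct fresh nulls, with additional edges leaving $b$. No
edge enters $b$, so the rule applied to $\J$ is \eqref{r:goal}, and
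$\Acc(v_k)\in\J$ for some $k$. The edges visible from $v_k$ are those of the
simple path $v_k\to\cdots\to v_0$. Thus $v_k$ is $m$-straight in $\J$: take
$z_i=v_{k-i}$, and pad with unused nulls if $k<m$. By
Theorem~\ref{thm:game}(2), $\D\in\Q$.
\end{proof}

\section{Proving Chase Termination}\label{sec:termination}

No further rules are needed for termination:

\begin{theorem}\label{thm:terminate}
$\R_4$ is chase-terminating.
\end{theorem}

Fix an arbitrary database $\E$, which may use the auxiliary predicates, and a
chase for $\R_4$ and $\E$ with result $\I$. Let $\D$ consist of the facts of
$\E$ over $\Sch$, and take $m$ from Theorem~\ref{thm:game}. Only rules
\eqref{r:add}, \eqref{r:init}, and \eqref{r:grow} create nulls, and
\eqref{r:init} is applied at most once. We treat the other two in turn. For
\eqref{r:grow}, the point is that a chain grows at the end where counting
begins. After $m$ steps, all numbers below $m$ are therefore fresh nulls, about
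which $\E$ says nothing.

\begin{lemma}\label{lem:grow}
Rule \eqref{r:grow} is applied finitely often.
\end{lemma}
\begin{proof}
Call the third argument of a $\Pair$ fact a \emph{brake}. Only $\E$ and
\eqref{r:init} introduce brakes. So there are finitely many brakes, and none is
created by \eqref{r:grow}. It follows that only finitely many $\Pair$ facts do
not come from \eqref{r:grow}. This rule is applied at most once to each $\Pair$
fact, and yields one new such fact. If it is applied infinitely often, there is
thus an infinite sequence of facts $\Pair(u_k,v_k,b)$, $k\geq 0$, in which each
fact is obtained from its predecessor by \eqref{r:grow}. We derive a
contradiction in three steps.

\emph{No edge of $\I$ enters $b$.} Otherwise, by fairness and \eqref{r:brake},
the facts $\Pair(b,b,b)$ and $\Nxt(b,b)$ are present from some stage on. For
$k\geq 1$, the fact $\Pair(u_k,v_k,b)$ is created together with $\Nxt(b,u_k)$
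and $\Nxt(b,v_k)$. From that stage on, $u'=v'=b$ therefore satisfies the head of
\eqref{r:grow} for each of these facts, and the sequence cannot be infinite.

\emph{We have $\D\notin\Q$.} Otherwise $\Acc(v_m)\in\I$ by
Theorem~\ref{thm:game}(1), since $v_m$ is $m$-long. Then \eqref{r:goal} would
give an edge that enters $b$.

\emph{The null $u_m$ is $m$-straight in every stage.} For $k\geq 1$, the null
$u_k$ occurs in only one $\Pair$ fact, because every derived $\Pair$ fact
consists of brakes and of nulls that are fresh at that step. Hence the only
edges with endpoint $u_k$ are
\[
\Nxt(u_k,u_{k-1}),\qquad\Nxt(u_{k+1},u_k),\qquad\Nxt(b,u_k).
\]
So no edge enters the set $\{b\}\cup\{u_k\mid k>m\}$ from outside, and none of
its members is reachable from $u_m$. The only edges that are visible from $u_m$
and have an endpoint in $\{u_1,\dots,u_m\}$ are thus $\Nxt(u_k,u_{k-1})$ for
$1\leq k\leq m$. The distinct nulls $z_i=u_{m-i}$ witness straightness.

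Since $u_m\notin\Nulls(\E)$, Theorem~\ref{thm:game}(2) shows that no stage
contains $\Acc(u_m)$. But \eqref{r:grow} was applied to $\Pair(u_m,v_m,b)$, a
contradiction.
\end{proof}

For \eqref{r:add}, the reason is the one exploited by \citet{KMR19}: a set
cannot be extended before it has inherited the elements of all its ancestors. We
check that facts in $\E$ do not disturb this.

\begin{lemma}\label{lem:add}
Rule \eqref{r:add} is applied finitely often.
\end{lemma}
\begin{proof}
Let $K$ be the set of nulls that occur in $\E$ or are created by \eqref{r:init}
or \eqref{r:grow}. It is finite by Lemma~\ref{lem:grow}. By induction along the
chase, facts over $\Sch\cup\{\Pair,\Nxt,\Num\}$ have all their arguments in $K$,
contexts included.

If \eqref{r:add} creates $s'$ with the fact $\Add^z(s,a,t,s')$, call $s'$ a
\emph{child} of $s$ with \emph{label} $(z,a,t)$. Labels lie in $K^3$. A null has
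at most one child with a given label, as that child satisfies the corresponding
head. We obtain a forest with roots in $K$ and branching at most $|K|^3$. It is
finite provided that no label repeats along a branch.

So let $s'$ have label $(z,a,t)$, and let $T$ consist of $s'$ and its
descendants. Then $T\cap K=\emptyset$. In particular, $z\notin T$, and no member
of $T$ occurs in $\E$. Suppose that \eqref{r:add} is applied to a stage $\J$ to
give some $w\in T$ a child with the same label. Then $\Sub^z(z,w)\in\J$.

The first derived fact of the form $\Sub^z(\cdot,w)$ cannot come from
\eqref{r:inherit}, which needs an earlier one. It is therefore $\Sub^z(w,w)$.
Now consider the first derived fact $\Sub^z(w_0,w)$ with $w_0\notin T$. It
belongs to $\J$, since $z\notin T$. As $w_0\neq w$, it comes from
\eqref{r:inherit}, applied to facts $\Add^z(w_0,a',t',w_1)$ and $\Sub^z(w_1,w)$,
and $w_1\in T$ by minimality. This $\Add$ fact is not in $\E$, and since
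$w_0\neq w_1$ it does not come from \eqref{r:inherit}. So it was added when
$w_1$ was created as a child of $w_0$. The only member of $T$ with a parent
outside $T$ is $s'$. Hence $w_1=s'$ and $(a',t')=(a,t)$, and the head of this
application of \eqref{r:inherit} also contains $\Add^z(w,a,t,w)$.

Thus $\J$ contains $\Add^z(w,a,t,w)$ and $\Sub^z(w,w)$. The head of
\eqref{r:add} is satisfied by $w'=w$, so the rule was not applicable.
\end{proof}

By Lemmas~\ref{lem:grow} and~\ref{lem:add}, $\I$ has finitely many nulls, and
hence finitely many facts. Every chase step adds a fact, so the chase is finite.
This proves Theorem~\ref{thm:terminate}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:express} and~\ref{thm:terminate}, every decidable query
that is closed under homomorphisms is expressed by a chase-terminating rule set.
Conversely, let a chase-terminating set $\Sigma$ express a query. If $\D$ has a
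homomorphism to $\D'$, then every interpretation that admits a homomorphism from
$\D'$ admits one from $\D$. So $\Sigma,\D\models\Goal$ implies
$\Sigma,\D'\models\Goal$, and the query is closed under homomorphisms. To decide
it on $\D$, process rule matches in the order of their appearance, applying
those that are still applicable. This yields a chase, which is finite by
assumption. By Fact~\ref{fact:chase}, it remains to look for $\Goal$ in its
result.
\end{proof}

\section{Discussion and Conclusion}

We have reproved the characterisation of \citet{BCKRT21} with one explicit rule
set. The savings have three sources. Refuter supplies numbers for the nulls, and
Prover only records facts that are present, so the database is never ordered,
completed, or written to a tape. The only universal choice is a bounded loop
over Refuter's answers, so there is no disjunction to introduce and eliminate.
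Finally, the machines create no nulls, so a brake on a single rule replaces a
transformation of the whole rule set. Accordingly, we never had to describe a
universal model: one strategy for each player was enough.

The general transformations of \citet{BCKRT21} for adding brakes and removing
disjunctions have uses beyond this theorem, and our argument does not reprove
them. Their diagonalisation result, which rules out a semi-decidable language
with decidable query answering for the same class of queries, does not depend on
their construction and is not revisited here.

Our termination proof uses fairness only in Lemma~\ref{lem:grow}, to make sure
that a due brake is eventually pulled. It would be interesting to know whether
the theorem remains true if even unfair sequences of rule applications must be
finite on every database.

\end{document}
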